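\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\mc}{\mathcal}

\title{A Fredholm proof of marked boundary rigidity for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Guillarmou and Mazzucchelli on the determination of a compact surface with strictly convex boundary by its marked boundary distance. The proof also gives the global statement of Erchenko and Lefeuvre. Its analytic content is the Fredholm alternative for an integral operator with bounded kernel. It needs neither microlocal analysis nor the injectivity of the X-ray transform.
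\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact connected oriented surface with non-empty boundary, and let $g$ be a smooth metric on $M$ with strictly convex boundary and no conjugate points. Each homotopy class of paths between two points of $\pl M$ contains exactly one geodesic. Its length, as a function of the endpoints and of the class, is the \emph{marked boundary distance} of $g$. Equivalently, this is the distance between boundary points of the universal cover $\til M$.

We write $\varphi_t$ for the geodesic flow on the unit tangent bundle $SM$, and $X$ for its generator. The \emph{trapped set} $K$ consists of the vectors whose orbit is defined for all $t\in\rr$. It is \emph{hyperbolic} if there is a continuous invariant splitting $T(SM)|_K=\rr X\oplus E_s\oplus E_u$, where $d\varphi_t$ contracts $E_s$ and $d\varphi_{-t}$ contracts $E_u$ at a uniform exponential rate as $t\to+\infty$. Our purpose is to reprove the following results of Guillarmou and Mazzucchelli \cite{GM}.

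\begin{theo}\label{Th1}
Suppose that $g_1$ has strictly convex boundary, no conjugate points and hyperbolic trapped set. If a smooth metric $g_2$ is close enough to $g_1$ in the $C^2$ norm and has the same marked boundary distance, then $\phi^*g_2=g_1$ for a smooth diffeomorphism $\phi$ of $M$ with $\phi|_{\pl M}={\rm Id}$.
\end{theo}

\begin{theo}\label{Th2}
Let $g_1$ and $g_2$ have strictly convex boundary. Suppose that $g_1$ is negatively curved, and that $g_2$ has no conjugate points and a trapped set of zero Liouville measure. If their marked boundary distances agree, then $\phi^*g_2=g_1$ for a smooth diffeomorphism $\phi$ of $M$ with $\phi|_{\pl M}={\rm Id}$.
\end{theo}

Both will follow from one statement. Let $\kappa$ be the Gauss curvature. We call $g$ \emph{coercive} if there is $c>0$ such that, for every unit speed geodesic $\gamma:[0,T]\to M$,
\begin{equation}\label{coercive}
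I(y):=\int_0^T\big(y'^2-\kappa(\gamma)\,y^2\big)\,dt\ \geq\ c\int_0^Ty^2\,dt,\qquad \forall y\in H^1_0(0,T).
\end{equation}
Coercive metrics have no conjugate points, and negatively curved metrics are coercive.

\begin{theo}\label{Th3}
Two coercive metrics on $M$ with strictly convex boundary and the same marked boundary distance are isometric by a diffeomorphism that is the identity on $\pl M$.
\end{theo}

The metric $g_1$ of Theorem~\ref{Th1} is coercive, and coercivity is $C^2$-open (Proposition~\ref{stability}). Thus Theorem~\ref{Th3} contains Theorem~\ref{Th1}. It also contains the rigidity of simple discs, due to Pestov and Uhlmann \cite{PU05}, and the theorem of Erchenko and Lefeuvre \cite{EL} that closeness can be dropped when both metrics satisfy the assumptions on $g_1$.

Let us compare our argument with the earlier ones. In \cite{GM}, the conformal class is recovered by a theorem of Guillarmou \cite{Gu}. That theorem extends the method of \cite{PU05}, and rests on the anisotropic Sobolev spaces of \cite{DG}, the ellipticity of the normal operator and the injectivity of the X-ray transform. The homotopy class of the conformal map is then controlled by quasiconformal theory. In \cite{EL}, the surface is embedded in a closed Anosov surface, to which the marked length spectrum rigidity of \cite{GLP} is applied. We use none of these results.

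As in \cite{PU05}, we recover the boundary values of holomorphic functions. To do so we construct fiberwise holomorphic first integrals by solving an equation $F-iWF=G$. The operator $W$ comes from \cite{PU04}, its versions in higher degree from Monard \cite{Mo}, and this use of it from Salo and Uhlmann \cite{SU}. In the presence of trapping, Guillarmou and Monard \cite{GMo} showed by microlocal methods that $W$ is smoothing in degree zero. Products of holomorphic first integrals appear in \cite{PSU,GLP}, and bounds like \eqref{coercive} in \cite{PSU}. The simplification comes from three observations.
\begin{enumerate}
\item The kernel of $W$ is bounded, because Jacobi fields satisfy a Harnack inequality and $M$ has finite area.
\item Multiplying a first integral of $g_1$ by one of $g_2$ on the boundary replaces the injectivity of the X-ray transform. We need not even invert $1-iW$, since finite-dimensional obstructions disappear in an algebra of holomorphic functions.
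\item The conformal map exists on every finite cover, as noted in \cite{EL}, and residual finiteness then determines its homotopy class.
\end{enumerate}
The conformal factor is found by Croke's proof \cite{Cr91} of a theorem of Mukhometov. Theorem~\ref{Th2} is reduced to Theorem~\ref{Th3} by combining Otal's average angle \cite{Ot} with a convexity argument of Croke \cite{Cr90}.

\section{Surfaces with coercive index form}

\subsection{Geodesics and lens data}
In this subsection $g$ has strictly convex boundary and no conjugate points. Objects lifted to $\til M$ keep their names. For $v\in SM$, let $\ell(v)\in[0,\infty]$ be the time during which the geodesic $\gamma_v$ remains in $M$. By strict convexity, a geodesic meets $\pl M$ only at its endpoints and transversally. Moreover $\ell$ is continuous, and vanishes on the boundary vectors that do not point inwards.

Two points of $\til M$ are joined by a unique geodesic, which is minimizing. This is the Cartan--Hadamard theorem, with its usual proof. For an interior point $x$, the map $\exp_x:\{tv\ |\ 0\leq t\leq\ell(v)\}\to\til M$ is a local diffeomorphism sending boundary to boundary. The pulled-back metric is complete by Gauss' lemma, so $\exp_x$ is a covering, hence a diffeomorphism. Boundary points are reached by approximation. Uniqueness persists for them, because a geodesic with non-conjugate endpoints deforms into one joining any two nearby interior points.

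Let $d$ be the distance on $\til M$. Let $J(x,y)$ be the value at time $d(x,y)$ of the solution of $b''+\kappa b=0$, $b(0)=0$, $b'(0)=1$, along the geodesic from $x$ to $y$. The function $J$ is symmetric and positive off the diagonal, and the area element in polar coordinates at $x$ is $J\,dt\,d\theta$.

Let $R_\theta$ be the rotation of the fibers of $SM$, and let $\tau$ be the positive unit tangent to $\pl M$. We parametrize $\pl SM$ by $(s,\theta)\mapsto R_\theta\tau(s)$, where $s$ is arc length, and set $d\mu=|\sin\theta|\,ds\,d\theta$. The set $\pl_-SM$ of inward vectors is $\{\sin\theta>0\}$. The \emph{scattering map} $S(v)=\varphi_{\ell(v)}(v)$ is defined for the inward vectors with $\ell(v)<\infty$. A \emph{chord} is a geodesic of $\til M$ joining two boundary points.

\begin{lemm}\label{lens}
The map $S$ preserves $\mu$. If $g_1$ and $g_2$ have the same marked boundary distance, then they induce the same arc length on $\pl M$, and their chords from $p$ to $q$ have the same angles at $p$ and $q$ and the same value of $J(p,q)$. In particular $\ell|_{\pl SM}$ and $S$ are the same for both metrics in the coordinates $(s,\theta)$.
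\end{lemm}

\begin{proof}
The arc length is determined by $d(p,q)$ for nearby $p,q$. If the chord from $p$ to $q$ has angles $\theta_p\in(0,\pi)$ and $\theta_q\in(-\pi,0)$, then
\[
\pl_pd=-\cos\theta_p,\qquad \pl_qd=\cos\theta_q,\qquad |\pl_p\pl_qd|=\frac{|\sin\theta_p\sin\theta_q|}{J(p,q)}.
\]
So $d$ determines the angles and $J$, and $\mu$ equals $|\pl_p\pl_qd|\,dp\,dq$ at both ends of the chord.
\end{proof}

Let $SM'\subset SM$ be the set of vectors that reach the boundary in backward time. Santal\'o's formula states that, for measurable $f\geq0$ and the Liouville measure $dv$,
\begin{equation}\label{santalo}
\int_{\pl_-SM}\int_0^{\ell(v)}f(\varphi_tv)\,dt\,d\mu(v)=\int_{SM'}f\,dv.
\end{equation}
Taking $f=1$ shows that $\ell\in L^1(\pl_-SM,\mu)$, with no assumption on $K$. Hence the vectors trapped in only one time direction form a null set. If $K$ is null too, then $SM'$ can be replaced by $SM$.

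\subsection{Hyperbolicity and coercivity}
We quote one dynamical fact, from \cite[Section~2.3]{Gu}. Suppose that $g$ has strictly convex boundary, no conjugate points and hyperbolic trapped set. Then $E_s$ extends to $\{\ell=\infty\}$ as an exponentially contracted line bundle which is nowhere vertical. In terms of Jacobi fields:
\begin{equation}\label{stable}
\parbox{0.82\textwidth}{along each geodesic ray $[0,\infty)\to M$ there is a solution of $y''+\kappa y=0$ with $y(0)\neq0$ and $(y,y')\to0$ at infinity.}
\end{equation}

\begin{prop}\label{stability}
A metric with strictly convex boundary, no conjugate points and hyperbolic trapped set is coercive. The coercive metrics with strictly convex boundary form a $C^2$-open set.
\end{prop}

\begin{proof}
The first Dirichlet eigenvalue of $-\pl_t^2-\kappa$ is positive on every geodesic segment. Suppose that it tends to $0$ along a sequence of segments. Normalize the eigenfunctions so that $0\leq y_j\leq1=y_j(0)$. A subsequence converges to a geodesic of $M$, defined on a closed interval, with a bounded solution $y\not\equiv0$ of $y''+\kappa y=0$ that vanishes at the finite ends. The derivative $y'$ is bounded too.

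If the interval is compact, its ends are conjugate. If it is $\rr$, then $(y,y')$ is a non-zero vector of $E_s\oplus E_u$ with bounded orbit. If it is a half-line, the Wronskian of $y$ and the solution \eqref{stable} is a non-zero constant that tends to $0$. Each case is absurd.

Now let $g$ satisfy \eqref{coercive}. We use the IMS localization formula from spectral theory. Choose $L$ and smooth functions $\chi_j$ on $\rr$, supported in intervals of length $L$, with $\sum\chi_j^2=1$ and $\sum\chi_j'^2\leq c/4$. By compactness, every metric $C^2$-close to $g$ satisfies \eqref{coercive} with constant $c/2$ on its geodesics of length at most $L$. On all its geodesics we then have
\[
I(y)=\sum_jI(\chi_jy)-\int\sum_j\chi_j'^2y^2\,dt\geq\frac c4\int y^2\,dt.
\]
Strict convexity is also an open condition.
\end{proof}

\begin{rema}
For a ray issuing from an interior point, the condition $y(0)\neq0$ in \eqref{stable} is elementary. Otherwise, let $\hat y$ be a non-zero solution vanishing at a small negative time. Then $(\hat y/y)'$ is a non-zero multiple of $y^{-2}$, and this forces a second zero of $\hat y$. For rays issuing from $\pl M$ we rely on the published statement, as \cite{GM} does, and do not reprove it. It is already implicit in the formulation of Theorem~\ref{Th1}. If it failed, the same argument would give conjugate points in every enlargement of $M$, hence for metrics arbitrarily $C^2$-close to $g_1$. It is not used for Theorems~\ref{Th2} and~\ref{Th3}.
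\end{rema}

\subsection{A Harnack inequality for Jacobi fields}
In this subsection and the next, $g$ is coercive with strictly convex boundary, and $C$ denotes positive constants depending only on $g$. Let $V$ be the generator of $R_\theta$. Along $\gamma_v$, let $a(v,t)$ and $b(v,t)$ be the solutions of $y''+\kappa y=0$ with initial data $(1,0)$ and $(0,1)$.

\begin{lemm}\label{jacobi}
Let $\gamma_v:[0,T]\to\til M$ join two interior points $x$ and $x'$. Then, at $(v,T)$,
\[
\Big|V\Big(\frac ab\Big)\Big|+\Big|\frac{a-1}b\Big|\leq C\min(T,1).
\]
If $T\geq1$, then also $|\nabla_x\log J(x,x')|\leq C$.
\end{lemm}

\begin{proof}
Let $z$ be the solution with $z(0)=1$ and $z(T)=0$. It is positive on $[0,T)$, and
\[
b'z-bz'=1,\qquad z'(0)=-a(T)/b(T),\qquad z'(T)=-1/b(T).
\]
For $0<t<T$, let $y$ be equal to $b/b(t)$ on $[0,t]$ and to $z/z(t)$ on $[t,T]$. Then $I(y)=1/(bz)(t)$. Since $\kappa$ is bounded, \eqref{coercive} gives $1=y(t)^2\leq\int(y'^2+y^2)\leq CI(y)$. Therefore
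\begin{equation}\label{green}
bz\leq C\quad\text{on }[0,T].
\end{equation}

Fix $t_0\in(0,1)$ such that $a$ and $b/t$ lie in $[\frac12,2]$ for $t\leq t_0$ along all geodesics. Note that $z=a+z'(0)b$. If $T\leq t_0$, then $z\leq2$. If $T>t_0$, then $z(t_0)\leq C$ by \eqref{green}, so $|z'(0)|\leq C$ and $z\leq C$ on $[0,t_0]$. Beyond $t_0$ we have $(\log(z/b))'=-1/(bz)\leq-1/C$, whence $z^2=(bz)(z/b)\leq Ce^{-t/C}$. In both cases
\begin{equation}\label{intz}
\int_0^Tz\,dt\leq C\min(T,1).
\end{equation}
This bounds $(a(T)-1)/b(T)=z'(T)-z'(0)=-\int_0^T\kappa z\,dt$.

Next, vary the potential $\kappa\circ\gamma_v$ by $\dot\kappa$, keeping $T$ fixed. Differentiating the equations of $z$ and $b$, multiplying by $z$ and integrating by parts, we get
\[
\dot z'(0)=\int_0^T\dot\kappa z^2\,dt,\qquad \frac{\dot b(T)}{b(T)}=-\int_0^T\dot\kappa\,bz\,dt.
\]
Let $\kappa_\perp$ be the derivative of $\kappa$ normal to $\gamma_v$. Rotating $v$ gives $\dot\kappa=\kappa_\perp b$. Moving $x$ normally to $\gamma_v$, with $x'$ fixed, leaves $T$ stationary and gives $\dot\kappa=\kappa_\perp z$. So $V(a/b)$ and the normal derivative of $\log J$ at $x$ are both equal to $-\int_0^T\kappa_\perp bz^2\,dt$, which is bounded by \eqref{green} and \eqref{intz}. Finally $J(\gamma_v(t),x')=b(T)z(t)$, so the tangential derivative of $\log J$ is $z'(0)$.
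\end{proof}

The next estimate is all that we need to know about trapping.

\begin{prop}\label{kernel}
For all $f\in L^1(M)$ and all interior points $x$,
\begin{equation}\label{L1}
\int_{S_xM}\int_0^{\ell(v)}\min(t,1)\,|f(\gamma_v(t))|\,dt\,d\theta(v)\leq C\|f\|_{L^1(M)}.
\end{equation}
Moreover $K$ has measure zero and $\ell\in L^2(\pl SM,ds\,d\theta)$.
\end{prop}

\begin{proof}
The function $\ell$ is $\mu$-integrable, and it is bounded near $\{\sin\theta=0\}$. Hence there is $p\in\pl\til M$ such that
\[
\int_{\til M}\frac{dy}{J(p,y)}=\int_0^\pi\ell(p,\theta)\,d\theta<\infty.
\]
Let $D$ be a closed ball centered at $p$ that projects onto $M$. All but finitely many deck transformations $\rho$ satisfy $d(D,\rho D)\geq1$. For those, Lemma~\ref{jacobi} and the symmetry of $J$ give
\[
\frac1{J(x,\rho x')}\leq C\int_{\rho D}\frac{dy}{J(p,y)},\qquad\forall x,x'\in D.
\]
The sets $\rho D$ have bounded overlap, so the right-hand sides have a finite sum. For the remaining $\rho$, we use that $d/J$ is bounded when $d$ is bounded. Thus
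\[
\sum_\rho\frac{\min(d(x,\rho x'),1)}{J(x,\rho x')}\leq C,\qquad\forall x,x'\in D.
\]
In polar coordinates, the left-hand side of \eqref{L1} is $\int_{\til M}\min(d(x,y),1)|f(y)|J(x,y)^{-1}dy$, and \eqref{L1} follows.

Taking $f=1$ gives $\ell\in L^1(SM)$, so $K$ is null. Formula \eqref{santalo} applied to $\ell$ then gives $\ell\in L^2(\mu)$. The weight $|\sin\theta|$ can be dropped, since $\ell$ is bounded where it is small.
\end{proof}

\subsection{Holomorphic first integrals}
A function $u$ on $SM$ has \emph{degree} $n$ if $u\circ R_\theta=e^{in\theta}u$. We write $u=\sum u_n$ for the Fourier decomposition in the fibers. Set $H=[V,X]$ and $\eta_\pm=\frac12(X\mp iH)$. Then $X=\eta_++\eta_-$, and $\eta_\pm$ shifts degrees by $\pm1$, see \cite{GK}. Let $\mc H_0$ and $\mc H_1$ be the spaces of holomorphic functions and holomorphic $1$-forms that are smooth up to $\pl M$. An element $h\in\mc H_k$ is a function of degree $k$ on $SM$ with $\eta_-h=0$, so $Xh$ has degree $k+1$.

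\begin{prop}\label{integrals}
Let $k\in\{0,1\}$. For every $h$ in a subspace of finite codimension of $\mc H_k$, there is $w\in L^2(\pl SM,ds\,d\theta)$ such that $w\circ S=w$ almost everywhere on $\pl_-SM$ and $w-h$ has only Fourier components of degree greater than $k$.
\end{prop}

\begin{proof}
Set $n=k+1$. For $F$ of degree $n$, on $SM$ or on $S\til M$, define
\[
u=\int_0^\ell F\circ\varphi_t\,dt,\qquad u^+=u_{n+1}+u_{n+3}+\cdots,\qquad WF=\Big(\int_0^\ell m_t\,F\circ\varphi_t\,dt\Big)_n,
\]
where $m_t=in(a-1)/b-V(a/b)$. By Lemma~\ref{jacobi}, $|m_t|\leq C\min(t,1)$. By \eqref{L1}, $W$ therefore has a bounded kernel on $M$. In particular it maps $L^2$ into $L^\infty$ and is compact on $L^2$.

We claim that, if $F$ is bounded and measurable on $SM$, then for almost all $v\in\pl_-SM$
\begin{equation}\label{jump}
u^+(Sv)-u^+(v)=-\frac12\int_0^{\ell(v)}(F-iWF)(\varphi_tv)\,dt.
\end{equation}
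Here $u|_{\pl SM}$ lies in $L^2$, since $|u|\leq\|F\|_\infty\ell$, and $u^+$ is computed on $\pl SM$.

We first prove \eqref{jump} on $\til M$, for $F$ smooth with compact support in the interior. Geodesics of $\til M$ leave this support in a locally bounded time. Hence $u$ and $u^+$ are smooth up to the boundary, and $Xu=-F$. The Jacobi equation reads $d\varphi_t(H)=aH+a'V$ and $d\varphi_t(V)=bH+b'V$. Since $ab'-a'b=1$, it gives $d\varphi_t(H-\frac abV)=-\frac1bV$, and so
\[
H(F\circ\varphi_t)=\frac ab\,V(F\circ\varphi_t)-\frac{in}b\,F\circ\varphi_t.
\]
We take components of degree $n$, integrate by parts in the fiber, and integrate in $t$. The result is $(Hu)_n=WF$. As $Xu$ has no component of degree greater than $n$,
\[
Xu^+=\eta_-u_{n+1}+\sum_{j\geq1}(Xu)_{n+2j}=\tfrac12(Xu+iHu)_n=-\tfrac12(F-iWF).
\]
Integrating along a chord gives \eqref{jump}.

For $F$ bounded on $SM$, take uniformly bounded $F^j$ of the previous kind, converging almost everywhere to the lift of $F$. By \eqref{L1} and dominated convergence, $WF^j\to WF$ pointwise and boundedly. By \eqref{santalo}, $F^j\to F$ almost everywhere along almost every chord. So the right-hand sides of \eqref{jump} converge almost everywhere. Likewise $u^j\to u$ almost everywhere on $\pl S\til M$, with $|u^j|\leq C\ell$. Hence $u^j\to u$ and $(u^j)^+\to u^+$ in $L^2_{\rm loc}(\pl S\til M)$. Passing to a subsequence that converges almost everywhere proves the claim.

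By the Fredholm alternative, $1-iW$ has a range of finite codimension in the space of $L^2$ functions of degree $n$. So, for $h$ in a subspace of finite codimension of $\mc H_k$, we can solve $F-iWF=2Xh$. The solution $F=2Xh+iWF$ is bounded. The right-hand side of \eqref{jump} is then $h(v)-h(Sv)$, and we take $w=h+u^+$.
\end{proof}

\subsection{The rigidity result}
We use the following classical fact \cite{Ar,Bi}, which Belishev \cite{Be} applied to the Calder\'on problem. On a compact connected bordered Riemann surface, the holomorphic functions that are smooth up to the boundary separate points and provide a local coordinate at every point. Moreover, every character of their uniform closure is the evaluation at a point.

\begin{prop}\label{conformal}
Under the assumptions of Theorem~\ref{Th3}, there is a biholomorphic diffeomorphism $\phi:(M,g_1)\to(M,g_2)$ with $\phi|_{\pl M}={\rm Id}$.
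\end{prop}

\begin{proof}
Let $\mc O_j\subset C^\infty(\pl M)$ be the algebra of boundary values of $\mc H_0(g_j)$.

\emph{Step 1: the algebra $\mc A=\mc O_1\cap\mc O_2$ has finite codimension in $\mc O_1$.} Let $h\in\mc H_0(g_1)$ and $\beta\in\mc H_1(g_2)$ lie in the subspaces of Proposition~\ref{integrals}, and let $w$ and $w'$ be the associated functions of $(s,\theta)$. By Lemma~\ref{lens}, they are invariant under the same map $S$. This map preserves $\mu$ and sends $\{\sin\theta>0\}$ onto $\{\sin\theta<0\}$, up to null sets. On the other hand, the Fourier series of $ww'$ in $\theta$ begins with $h\,\beta(\tau)e^{i\theta}$. Therefore
\[
0=\int_{\pl SM}ww'\sin\theta\,ds\,d\theta=i\pi\int_{\pl M}h\beta.
\]
Imposing finitely many more linear conditions on $h$, we obtain $\int_{\pl M}h\beta=0$ for all $\beta\in\mc H_1(g_2)$. Let $f$ be the $g_2$-harmonic extension of $h|_{\pl M}$, and take $\beta=\pl\bar f$. Stokes' formula gives $\int_M\bar\pl f\wedge\pl\bar f=0$. So $f$ is holomorphic and $h|_{\pl M}\in\mc O_2$.

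\emph{Step 2: $\mc O_1=\mc O_2$.} Let $h\in\mc O_1$, and choose a non-constant $f\in\mc A$. By Step~1 there are polynomials $P\neq0$ and $Q$, with $Q$ non-constant, such that $P(f)h\in\mc A$ and $Q(h)\in\mc A$. Denote $g_2$-holomorphic extensions by brackets, and set $\hat h=[P(f)h]/[P(f)]$. This meromorphic function satisfies $Q(\hat h)=[Q(h)]$, as we see by clearing denominators and comparing boundary values. Hence it is bounded, and so holomorphic in the interior.

The boundary value of $\hat h$ is $h$ wherever $P(f)\neq0$, which is almost everywhere by the uniqueness theorem of F.~and M.~Riesz. A bounded harmonic function is determined by its boundary values almost everywhere. So $\hat h$ is the harmonic extension of $h$, which is smooth up to the boundary. Thus $\mc O_1\subset\mc O_2$, and equality follows by symmetry.

\emph{Step 3.} By the maximum principle and the fact recalled above, both surfaces are the Gelfand spectrum of the closure of $\mc O_1=\mc O_2$ in $C(\pl M)$. This gives a homeomorphism $\phi$, equal to the identity on $\pl M$, that pulls back $\mc H_0(g_2)$ onto $\mc H_0(g_1)$. Using these functions as coordinates, we see that $\phi$ and $\phi^{-1}$ are smooth and holomorphic.
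\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
Let $\phi$ be given by Proposition~\ref{conformal}, and let $\gamma$ be a path with endpoints on $\pl M$. We first show that $\phi\circ\gamma$ is homotopic to $\gamma$ with fixed endpoints.

Let $\pi:M'\to M$ be a finite regular cover. The lifted metrics satisfy the same assumptions, so the proposition gives a map $\phi'$ of $M'$. The holomorphic maps $\pi\circ\phi'$ and $\phi\circ\pi$ agree on $\pl M'$, hence everywhere. If $\gamma'$ lifts $\gamma$, then $\phi'\circ\gamma'$ lifts $\phi\circ\gamma$ and has the same endpoints as $\gamma'$. So the loop formed by $\phi\circ\gamma$ and the reverse of $\gamma$ lies in every normal subgroup of finite index of $\pi_1(M)$. This group is free, hence residually finite, and the loop is trivial.

Write $\phi^*g_2=e^{2\omega}g_1$. By \eqref{santalo} and Lemma~\ref{lens}, the two metrics have the same area $A$. Since geodesics minimize length in their homotopy class, the $g_1$-geodesics $\gamma_v$ satisfy
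\[
2\pi\int_Me^\omega\,d{\rm vol}_{g_1}=\int_{\pl_-SM}{\rm length}_{g_2}(\phi\circ\gamma_v)\,d\mu\geq\int_{\pl_-SM}\ell\,d\mu=2\pi A.
\]
Therefore $\int_M(e^\omega-1)^2\,d{\rm vol}_{g_1}=2A-2\int_Me^\omega\,d{\rm vol}_{g_1}\leq0$, and $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
By Proposition~\ref{stability}, $g_1$ and all metrics $C^2$-close to it are coercive and have strictly convex boundary. Theorem~\ref{Th3} applies.
\end{proof}

\section{The negative curvature case using the methods of Croke and Otal}

Let $g_1$ and $g_2$ be as in Theorem~\ref{Th2}. We shall see that $g_2$ is negatively curved as well. In this section $SM$, $dv$ and $R_\theta$ refer to $g_2$, so almost every vector of $S\til M$ is tangent to a chord.

Let $v$ be based at an interior point, let $0<\theta<\pi$, and suppose that $v$ and $R_\theta v$ are tangent to $g_2$-chords. Intersection numbers are homotopy invariant, and distinct chords meet at most once. So the two $g_1$-chords with the same endpoints cross once, positively, at a $g_1$-angle $\alpha(v,\theta)\in(0,\pi)$. This function descends to $SM$.

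\begin{lemm}\label{otal}
For each integer $N\geq2$, we have $\displaystyle\int_{SM}\frac N\pi\,\alpha(v,\pi/N)\,dv\leq{\rm Vol}(SM)$.
\end{lemm}

\begin{proof}
Let $\theta+\theta'<\pi$. The $g_1$-chords associated with $v$, $R_\theta v$ and $R_{\theta+\theta'}v$ either are concurrent or bound a triangle with angles $\alpha(v,\theta)$, $\alpha(R_\theta v,\theta')$ and $\pi-\alpha(v,\theta+\theta')$. As $g_1$ is negatively curved, the Gauss--Bonnet formula gives in both cases
\[
\alpha(v,\theta)+\alpha(R_\theta v,\theta')\leq\alpha(v,\theta+\theta').
\]
Also $\alpha(v,\theta)+\alpha(R_\theta v,\pi-\theta)=\pi$. Hence $\sum_{j=0}^{N-1}\alpha(R_{j\pi/N}v,\pi/N)\leq\pi$ almost everywhere. We integrate, using that rotations preserve $dv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $\gamma_1,\gamma_2:[0,\ell]\to\til M$ be the chords from $p$ to $q$ for the two metrics. Set $b_j(t)=J_j(p,\gamma_j(t))$ and $\hat b_j(t)=J_j(\gamma_j(t),q)$. These functions solve the Jacobi equation along $\gamma_j$. By Lemma~\ref{lens}, their Wronskian $J=J_j(p,q)$ does not depend on $j$. The quotient $r_j=b_j/\hat b_j$ satisfies $r_j'=J/\hat b_j^2$ and maps $(0,\ell)$ onto $(0,\infty)$. So $\sigma=r_1^{-1}\circ r_2$ is an increasing diffeomorphism of $(0,\ell)$, and
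\[
\sigma'(t)=\hat b_1(\sigma(t))^2/\hat b_2(t)^2.
\]

Rotating $v=\dot\gamma_2(t)$ produces a Jacobi field along $\gamma_2$ with end values $-b_2(t)$ and $\hat b_2(t)$. The two chords meet the boundary at the same angles. Hence the corresponding variation of $\gamma_1$ has a normal Jacobi field with the same end values, namely
\[
y=\big(\hat b_2(t)\,b_1-b_2(t)\,\hat b_1\big)/J.
\]
Its only zero is $\sigma(t)$. In Fermi coordinates along $\gamma_1$, the varied chord is the graph of $\theta y+o(\theta)$ in the $C^1$ sense. Consequently
\[
\lim_{\theta\to0}\frac{\alpha(v,\theta)}\theta=y'(\sigma(t))=\frac{\hat b_2(t)}{\hat b_1(\sigma(t))}=\sigma'(t)^{-1/2}.
\]
Lemma~\ref{otal}, Fatou's lemma and \eqref{santalo} now give
\[
\int_{\pl_-SM}\int_0^\ell\big(\sigma'(t)^{-1/2}-1\big)\,dt\,d\mu\leq0.
\]
Since $\int_0^\ell\sigma'\,dt=\ell$, Jensen's inequality shows that the inner integral is non-negative, and vanishes only if $\sigma(t)\equiv t$. On almost every chord we thus have $\hat b_1=\hat b_2$, and the Jacobi equations give $\kappa_2\circ\gamma_2=\kappa_1\circ\gamma_1$. These chords fill a dense subset of $\til M$, so $\kappa_2\leq\max\kappa_1<0$ everywhere. Both metrics are therefore coercive, and Theorem~\ref{Th3} applies.
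\end{proof}

\end{document}
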